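\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\hk}{\widehat{k}}
\newcommand{\hn}{\widehat{n}}
\newcommand{\he}{\widehat{e}}
\newcommand{\eps}{\mathring{\varepsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A short proof of the future stability of FLRW for a massless scalar field with positive cosmological constant}
\author{Claude}
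\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournodavlos proved that small $H^N$ perturbations, $N\ge4$, of the FLRW solutions of the Einstein--massless-scalar field system with $\Lambda>0$ exist for all future time in a parabolic gauge, and he determined their decay rates. We give a simpler proof, with the same hypotheses, gauge and rates. When the gradient of the lapse is made an unknown, the momentum constraint completes the evolution equations to a single first order symmetric system. Apart from a damping term, its evolution part has time-integrable coefficients. Global existence then follows from one standard energy estimate.
\end{abstract}

\section{Introduction}

We study the Einstein equations with cosmological constant $\Lambda>0$, coupled to a massless scalar field:
\begin{equation}\label{EE}
{\bf Ric}_{\mu\nu}=\Lambda{\bf g}_{\mu\nu}+\partial_\mu\psi\,\partial_\nu\psi,\qquad\square_{\bf g}\psi=0.
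\end{equation}
Initial data $(\mathring g,\mathring k,\mathring\psi,\mathring\varphi)$ on $\Sigma_0=\T$ prescribe the two fundamental forms of $\Sigma_0$, the scalar field and its future unit normal derivative. They are subject to the Hamiltonian and momentum constraints
\begin{align}
\label{Ham}\mathring R-|\mathring k|^2+(\tr\mathring k)^2&=2\Lambda+\mathring\varphi^2+|d\mathring\psi|^2,\\
\label{Mom}\dv\mathring k-d\tr\mathring k&=-\mathring\varphi\,d\mathring\psi,
\end{align}
and they determine a maximal development \cite{CBG}. Fournodavlos \cite[Theorem 1.2]{F} showed that for data close to FLRW the solution is global to the future, and that the rescaled spatial metric and the scalar field converge at the rate $e^{-2Ht}$, where $H=\sqrt{\Lambda/3}$. Our purpose is to give a shorter proof of that theorem, which is restated as Theorem \ref{thm:main} below.

The stability theory for $\Lambda>0$ goes back to Friedrich's conformal treatment of de Sitter space \cite{Fr}. Ringstr\"om \cite{Rin} developed an energy method in a wave gauge, for scalar fields near a positive nondegenerate minimum of a potential, and Rodnianski--Speck \cite{RS1} extended it to irrotational fluids. Oliynyk \cite{Ol} reduced the fluid problem to one symmetric hyperbolic system whose singular term has a favorable sign, and we aim for a formulation of the same kind. In vacuum, Hintz--Vasy \cite{HV} and Leimbacher \cite{L} have recently obtained stability and expansions at the conformal boundary in generalized harmonic gauges. None of these results contains the theorem of \cite{F}, whose estimates refer to a particular parabolic foliation and lose no derivatives.

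Closest to the present paper is \cite{F} itself, whose gauge was later used by Fournodavlos--Marshall--Oliynyk \cite{FMO} for tilted fluids and by Fournodavlos--Schlue \cite{FSc} for Kerr--de Sitter. The proof in \cite{F} rests on four coupled energy estimates: for the lapse, the frame, the connection coefficients and the scalar field. The equations used in the third are not symmetric. To avoid losing a derivative, one integrates by parts, substitutes the differentiated momentum constraint, and absorbs the resulting lapse terms with the parabolic estimate. We replace all of this by one estimate for one symmetric system.

\subsection{The FLRW background}

Given constants $\mathring a>0$ and $\mathring\psi_{FLRW},\mathring\varphi_{FLRW}\in\mathbb R$, the background on $[0,+\infty)\times\T$ is
\[
{\bf g}_{FLRW}=-dt^2+a^2(t)\sum_{i=1}^3(dx^i)^2,\qquad\psi_{FLRW}=\mathring\psi_{FLRW}+\int_0^t\phi(\tau)\,d\tau,
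\]
where
\[
a^3=\mathring a^3(\cosh3Ht+\beta\sinh3Ht),\qquad\beta=\sqrt{1+\frac{\mathring\varphi_{FLRW}^2}{2\Lambda}},\qquad\phi=\mathring\varphi_{FLRW}\frac{\mathring a^3}{a^3}.
\]
With $h=\partial_ta/a$, these formulas give
\begin{equation}\label{Friedmann}
3h^2=\Lambda+\tfrac12\phi^2,\qquad\partial_th=-\tfrac12\phi^2,\qquad\partial_t\phi=-3h\phi.
\end{equation}
In particular $H\le h\le h(0)$. They also give, for a constant $\psi^\infty_{FLRW}$,
\begin{equation}\label{FLRW.asym}
a=a_\infty e^{Ht}\big(1+O(e^{-6Ht})\big),\qquad a_\infty=\mathring a\Big(\frac{1+\beta}2\Big)^{\frac13},\qquad\psi_{FLRW}=\psi_{FLRW}^\infty+O(e^{-3Ht}).
\end{equation}

\begin{remark}
The arXiv version of \cite{F} has $\Lambda$ in place of $2\Lambda$ in $\beta$. The value above is the one required by \eqref{Ham}. In the theorem, this affects only the value of $a_\infty$.
\end{remark}

\subsection{The gauge and our approach}\label{subsec:approach}

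We keep the gauge of \cite{F}, which is modeled on gauges used for Big Bang formation, as in \cite{RS2}. The metric has zero shift, and the lapse is tied to the mean curvature of the slices $\Sigma_t=\{t\}\times\T$:
\begin{equation}\label{gauge}
{\bf g}=-n^2dt^2+g_{ij}dx^idx^j,\qquad n-1=\tr k_{FLRW}-\tr k=-3h-\tr k.
\end{equation}
Let ${\bf D},\nabla$ be the Levi-Civita connections of ${\bf g},g$, and let $e_0=n^{-1}\partial_t$. An orthonormal frame $e_I=e_I^i\partial_i$ is obtained on $\Sigma_0$ from $\partial_1,\partial_2,\partial_3$ by the Gram--Schmidt process, and is extended by Fermi transport:
\begin{equation}\label{Fermi}
{\bf D}_{e_0}e_I=n^{-1}(e_In)e_0.
\end{equation}
Set $k_{IJ}=-{\bf g}({\bf D}_{e_I}e_0,e_J)$ and $\gamma_{IAB}=g(\nabla_{e_I}e_A,e_B)$. The deviation from the background is measured by
\begin{equation}\label{hats}
\begin{gathered}
\hk_{IJ}=k_{IJ}-\tfrac13(\tr k)\delta_{IJ},\qquad\widehat\gamma=\gamma,\qquad\he_I^{\,i}=e_I^i-a^{-1}\delta_I^i,\qquad\hn=n-1,\\
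\widehat\psi=\psi-\psi_{FLRW},\qquad\widehat{e\psi}=(\widehat{e_0\psi},\widehat{e_I\psi})=(e_0\psi-\phi,\ e_I\psi).
\end{gathered}
\end{equation}

The main obstacle is that the equation for $\hk$ contains two derivatives of $n$, while $n$ is initially no more regular than $k$. Put $\nu=\nabla n$. Schematically, the terms involved are
\[
\begin{cases}\partial_t\hk=-\nabla\nu+\cdots,\\ \frac23\nu=-\dv\hk+\cdots,\end{cases}
\qquad\qquad
\begin{cases}\partial_t\hn=\dv\nu+\cdots,\\ \nu=\nabla\hn.\end{cases}
\]
The lower left equation is the momentum constraint in the gauge \eqref{gauge}. Our observation is that the two pairs have the same form: each is a heat equation written as a first order symmetric system. A weighted sum of the two lower equations is therefore an equation for $\nu$ that makes the whole system symmetric, with a positive coefficient in front of $\nu$. After this, the energy estimate does not involve the constraints.

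The other ingredients are known. Symmetric systems with a degenerate time derivative belong to the theory of Friedrichs \cite{Fs2}. The curl form of the equations for $k$ and $\gamma$ is used in the tetrad formulations \cite{ERW,BB}. There the acceleration is an unknown too, but the gauge is hyperbolic and gives it an evolution equation. For symmetrization of the $(k,\gamma)$ equations by means of the constraints, see also \cite{FSm} and \cite[Appendix A]{F}. The time weights, and the integration of ODEs that sharpens the decay rates, are taken from \cite{F}.

\subsection{The main result}

\begin{theorem}[Fournodavlos \cite{F}]\label{thm:main}
Fix an FLRW background and an integer $N\ge4$. Let $(\mathring g,\mathring k,\mathring\psi,\mathring\varphi)$ satisfy \eqref{Ham}--\eqref{Mom}, and suppose that on $\Sigma_0$ the quantity
\[
\eps^2:=\|\hk\|_{H^N}^2+\|\widehat\gamma\|_{H^N}^2+\|\he\|_{H^N}^2+\|\hn\|_{H^N}^2+\|\widehat{e\psi}\|_{H^N}^2+\|\widehat\psi\|_{H^N}^2
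\]
is sufficiently small. Then the development of the data exists on all of $[0,+\infty)\times\T$ in the gauge \eqref{gauge}--\eqref{Fermi}, and on every $\Sigma_t$, $t\ge0$,
\begin{gather}
\label{main1}e^{2Ht}\big\{\|\hk\|_{H^N}^2+\|\widehat\gamma\|_{H^N}^2+\|\he\|_{H^N}^2+e^{Ht}\|\hn\|_{H^N}^2+\|\widehat{e\psi}\|_{H^N}^2\big\}\le C\eps^2,\\
\label{main2}\|\hk\|_{C^{N-4}}+\|n-1\|_{C^{N-4}}+\|\widehat{e_0\psi}\|_{C^{N-4}}\le C\eps e^{-2Ht}.
\end{gather}
Furthermore, there are $g^\infty_{ij},\psi^\infty\in C^{N-4}(\T)$ such that
\begin{gather}
\label{main3}\|g_{ij}-e^{2Ht}g_{ij}^\infty\|_{C^{N-4}}\le C,\qquad\|\psi-\psi^\infty\|_{C^{N-4}}\le Ce^{-2Ht},\\
\label{main4}\|g_{ij}^\infty-a_\infty^2\delta_{ij}\|_{C^{N-4}}\le C\eps,\qquad\|\psi^\infty-\psi^\infty_{FLRW}\|_{C^{N-4}}\le C\eps.
\end{gather}
The constant $C$ depends only on $N$ and the background.
\end{theorem}
\begin{proof}
Global existence and \eqref{main1} follow from Proposition \ref{prop:global}, which Proposition \ref{prop:rough} extends from smooth to $H^N$ data. The other estimates are Proposition \ref{prop:asym}.
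\end{proof}

\subsection{Outline of the paper}

Section \ref{sec:setup} derives the equations and Section \ref{sec:sym} puts them in symmetric form. Global existence is proved in Section \ref{sec:global} and the asymptotics in Section \ref{sec:asym}. Appendix \ref{sec:app} proves the local theory in this gauge, which is only outlined in \cite{F}. No result of \cite{F} is used.

\subsection{Notation}

\begin{itemize}
\item Small Latin indices refer to coordinates and capital ones to the frame. Repeated indices are summed. The operators $\partial_t,\partial_i,e_I$ act on components as on scalar functions.
\item The $H^M$ and $C^M$ norms are taken componentwise on $\Sigma_t$, using $dx^1dx^2dx^3$ and the coordinate derivatives $\partial^\iota$. Constants $C$ depend only on the background and the number of derivatives.
\item $X*Y$ denotes any bilinear expression in the components of $X,Y$ with constant coefficients.
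\item $\Pi$ is the orthogonal projection of $3\times3$ matrices onto the symmetric trace-free ones. With $\epsilon_{IAB}$ the alternating symbol, $(\curl X)_{IJ}=\epsilon_{IAB}\,e_AX_{BJ}$.
\item We abbreviate
\[
\omega_{IJ}=\tfrac12\epsilon_{JAB}\gamma_{IAB},\qquad\nu_I=e_In,\qquad\psi_0=e_0\psi,\qquad p=\psi_0-\phi,\qquad q_I=e_I\psi.
\]
Thus $\widehat{e\psi}=(p,q)$ and $\gamma_{IAB}=\epsilon_{ABJ}\omega_{IJ}$. The frame components of a tensor $X$ satisfy $\nabla_IX=e_IX+\omega*X$.
\end{itemize}

\section{Setting up the equations}\label{sec:setup}

\subsection{The Einstein equations in the frame}

\begin{lemma}\label{lem:frame}
A solution of \eqref{EE} in the gauge \eqref{gauge}--\eqref{Fermi} satisfies the constraints \eqref{Ham}--\eqref{Mom} on each $\Sigma_t$, and
\begin{align}
\label{e.eq}\partial_te_I^i&=nk_{IJ}e_J^i,\\
\label{k.eq}\partial_tk_{IJ}&=n(\tr k)k_{IJ}-\nabla_I\nu_J+n(Ric_{IJ}-\Lambda\delta_{IJ}-q_Iq_J),\\
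\label{om.eq}\partial_t\omega_{IJ}&=nk_{IC}\omega_{CJ}-n\epsilon_{IAB}\nabla_Ak_{BJ}-\epsilon_{JAB}\nu_Ak_{BI}-n\epsilon_{IJC}\psi_0q_C,\\
\label{p.eq}\partial_t\psi_0&=n(\tr k)\psi_0+\nabla_I(nq_I),\\
\label{q.eq}\partial_tq_I&=nk_{IJ}q_J+e_I(n\psi_0),\\
\label{trk.eq}\partial_t\tr k&=-\nabla_I\nu_I+n(|k|^2-\Lambda+\psi_0^2).
\end{align}
The Ricci and scalar curvatures of $g$ satisfy
\begin{equation}\label{Ric}
Ric-\tfrac12R\,g=\curl\omega+\omega*\omega.
\end{equation}
\end{lemma}
\begin{proof}
The constraints are the contracted Gauss and Codazzi equations. Condition \eqref{Fermi} is equivalent to $[\partial_t,e_I]=nk_{IJ}e_J$. This is \eqref{e.eq}, and applied to $\psi$ it gives \eqref{q.eq}. Equation \eqref{p.eq} is $\square_{\bf g}\psi=0$ in divergence form. The standard ADM equations \cite{CB} read
\[
\partial_tg_{ij}=-2nk_{ij},\qquad\partial_tk_{ij}=-\nabla_i\nabla_jn+n\big(Ric_{ij}+(\tr k)k_{ij}-2k_{il}k^l{}_j-{\bf Ric}_{ij}\big).
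\]
In frame components, \eqref{e.eq} cancels the term $-2nk_{il}k^l{}_j$, which leaves \eqref{k.eq}. The trace of \eqref{k.eq} and the Hamiltonian constraint give \eqref{trk.eq}.

For \eqref{om.eq}, put $S=nk$ and differentiate $\gamma_{IAB}=g(\nabla_{e_I}e_A,e_B)$ in $t$. The variation of $\nabla$ contributes $-\nabla_IS_{AB}-\nabla_AS_{BI}+\nabla_BS_{AI}$. The variations of $g,e_A,e_B$ together contribute $\nabla_IS_{AB}$, and that of $e_I$ contributes $S_{IC}\gamma_{CAB}$. Hence
\[
\partial_t\omega_{IJ}=nk_{IC}\omega_{CJ}-\epsilon_{JAB}\nabla_A(nk_{BI}).
\]
Now \eqref{om.eq} follows from the momentum constraint, in the form
\[
\epsilon_{IAB}\nabla_Ak_{BJ}-\epsilon_{JAB}\nabla_Ak_{BI}=\epsilon_{IJC}(\dv k-d\tr k)_C=-\epsilon_{IJC}\psi_0q_C.
\]

Finally, the curvature of $g$ has components $\Omega_{ABCD}=e_A\gamma_{BCD}-e_B\gamma_{ACD}+\gamma*\gamma$. In dimension three the Einstein tensor is the double dual $\frac14\epsilon_{IAB}\epsilon_{JCD}\Omega_{ABCD}$, which gives \eqref{Ric}.
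\end{proof}

\subsection{The equations for the differences}

\begin{lemma}\label{lem:diff}
Let $\mu=(h+\frac13n)\hn$, and write $e\nu$ for the matrix $(e_I\nu_J)$. Then
\begin{align}
\label{d.e}(\partial_t+h)\he_I^{\,i}&=\big\{n\hk_{IJ}e_J^i-\mu e_I^i\big\},\\
\label{d.k}(\partial_t+3h)\hk&=\Pi(n\curl\omega-e\nu)+\big\{\omega*\nu+n\,\omega*\omega+n\,q*q-3\mu\hk\big\},\\
\label{d.om}(\partial_t+h)\omega&=-n\curl\hk+\big\{k*\nu+n*\nu+n\,\hk*\omega+n\,\psi_0*q-\mu\omega\big\},\\
\label{d.p}(\partial_t+3h)p&=ne_Iq_I+\big\{\nu_Iq_I+n\,\omega*q-3\mu\psi_0\big\},\\
\label{d.q}(\partial_t+h)q_I&=ne_Ip+\big\{\psi_0\nu_I+n\hk_{IJ}q_J-\mu q_I\big\},\\
\label{d.n}(\partial_t+2h)\hn&=e_I\nu_I+\big\{\omega*\nu-nQ-2h\hn^2-\tfrac32\phi^2\hn\big\},\\
\label{d.mom}\tfrac23\nu_J&=-e_I\hk_{IJ}+\big\{\omega*\hk-\psi_0q_J\big\},
\end{align}
where $Q=|\hk|^2+\frac13\hn^2+p^2+2\phi p$.
\end{lemma}
\begin{proof}
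By \eqref{gauge},
\[
k=\hk-(h+\tfrac13\hn)g,\qquad nk=n\hk-(h+\mu)g,\qquad\nabla_Ak=\nabla_A\hk-\tfrac13\nu_Ag.
\]
Insert these identities into \eqref{e.eq}--\eqref{q.eq}, apply $\Pi$ to \eqref{k.eq}, and use \eqref{Ric}. Since $(\partial_t+h)a^{-1}=0$ and $(\partial_t+3h)\phi=0$, we obtain \eqref{d.e}--\eqref{d.q}. In the same way the momentum constraint becomes \eqref{d.mom}. Lastly, \eqref{Friedmann} gives $\partial_t\tr k=\frac32\phi^2-\partial_t\hn$ and $|k|^2-\Lambda+\psi_0^2=\frac32\phi^2+2h\hn+Q$, so \eqref{trk.eq} becomes \eqref{d.n}.
\end{proof}

\section{The symmetric system and the bootstrap assumption}\label{sec:sym}

\subsection{The symmetric system}

Our unknowns are
\begin{equation}\label{U}
U=(\mathsf e,\mathsf k,\mathsf w,\mathsf p,\mathsf q,\mathsf n):=\big(a\he,\ a\hk,\ a\omega,\ ap,\ aq,\ a^{\frac32}\hn\big),\qquad z_I:=a^{\frac32}\nu_I=e_I\mathsf n.
\end{equation}
The entry $\mathsf k$ ranges over symmetric trace-free matrices, and we use the Euclidean inner product on all components. Call a function of $(t,U)$ \emph{admissible} if it is a polynomial in $U$ whose coefficients are smooth bounded functions of $t\ge0$, determined by the background.

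\begin{proposition}\label{prop:sym}
The unknowns \eqref{U} satisfy
\begin{equation}\label{sym}
\begin{aligned}
\partial_tU+h\cD U&=a^{-\frac12}\big(\cA^i\partial_iU+\cB^i\partial_iz+F+Gz\big),\\
\big(1+\tfrac2{3a}\big)z&=a^{-\frac12}\big((\cB^i)^T\partial_iU+F'\big).
\end{aligned}
\end{equation}
Here $\cD=\mathrm{diag}(0,2,0,2,0,\frac12)$, the functions $\cA^i,\cB^i,F,F',G$ are admissible, the matrices $\cA^i$ are symmetric, and $F,F'$ vanish at $U=0$.
\end{proposition}
\begin{proof}
The quantities $n$, $k$, $ae_I^i$, $a\phi$, $a\psi_0$ and $a^{3/2}\mu$ are admissible. Counting powers of $a$, we see that each expression in braces in Lemma \ref{lem:diff} has the form
\begin{equation}\label{count}
a^{-s}(F+Gz),\qquad s=\tfrac32\text{ in \eqref{d.om}},\qquad s=2\text{ otherwise},
\end{equation}
with $F,G$ admissible and $F=0$ at $U=0$. In \eqref{d.mom} we have $G=0$.

Multiply \eqref{d.e}--\eqref{d.q} by $a$ and \eqref{d.n} by $a^{3/2}$. Multiply \eqref{d.mom} by $a^{1/2}$ and add it to the identity $z_J=e_J\mathsf n$. By \eqref{count}, every term in braces keeps a factor $a^{-1/2}$. Writing $\equiv$ for equality up to these terms, we have $\partial_t\mathsf e\equiv0$ and
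\begin{align*}
(\partial_t+2h)\mathsf k&\equiv\Pi\big(n\curl\mathsf w-a^{-\frac12}ez\big),&\partial_t\mathsf w&\equiv-n\curl\mathsf k,\\
(\partial_t+2h)\mathsf p&\equiv ne_I\mathsf q_I,&\partial_t\mathsf q_I&\equiv ne_I\mathsf p,\\
(\partial_t+\tfrac12h)\mathsf n&\equiv e_Iz_I,&\big(1+\tfrac2{3a}\big)z_J&\equiv e_J\mathsf n-a^{-\frac12}e_I\mathsf k_{IJ}.
\end{align*}
The right-hand sides also carry the factor $a^{-1/2}$, because $e_I=a^{-1}(\delta_I^i+\mathsf e_I^i)\partial_i$.

To check the symmetry, replace each $e_I$ by a number $\xi_I$. The map $X_{IJ}\mapsto\epsilon_{IAB}\xi_AX_{BJ}$ is skew and $\Pi\mathsf k=\mathsf k$, so the $(\mathsf k,\mathsf w)$ block is symmetric. So is the $(\mathsf p,\mathsf q)$ block. Pairing the $z$ terms of the evolution equations with $U$ gives
\[
\mathsf n\,\xi_Iz_I-a^{-\frac12}\mathsf k\cdot\Pi(\xi\otimes z)=\big(\xi_J\mathsf n-a^{-\frac12}\xi_I\mathsf k_{IJ}\big)z_J.
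\]
The bracket is the symbol of the equation for $z_J$, so the coefficients in that equation are $(\cB^i)^T$.
\end{proof}

\subsection{The bootstrap assumption}

Fix $\varepsilon\in(0,1]$ so small that $\|U\|_{H^4}\le\varepsilon$ implies $|\hn|\le\frac12$ and $|\mathsf e|\le\frac12$ at any time $t\ge0$. The lapse is then positive and the frame nondegenerate. The bootstrap assumption is
\begin{equation}\label{Boots}
\|U(t)\|_{H^4}\le\varepsilon,\qquad t\in[0,T).
\end{equation}
Since $H^4\subset C^2$ and $z_I=e_I\mathsf n$, it implies
\begin{equation}\label{C1}
\|U\|_{C^1}+\|z\|_{C^1}\le C.
\end{equation}

\section{Global existence}\label{sec:global}

\subsection{The energy estimate}

We use the Moser inequalities \cite[Chapter 13]{T}: for $M\ge1$ and $|\iota|\le M$,
\begin{align*}
\|fv\|_{H^M}&\le C\big(\|f\|_{C^0}\|v\|_{H^M}+\|f\|_{H^M}\|v\|_{C^0}\big),\\
\|\partial^\iota(fv)-f\partial^\iota v\|_{L^2}&\le C\big(\|\partial f\|_{C^0}\|v\|_{H^{M-1}}+\|\partial f\|_{H^{M-1}}\|v\|_{C^0}\big).
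\end{align*}
Under \eqref{C1}, the first one gives $\|P(t,U)-P(t,0)\|_{H^M}\le C\|U\|_{H^M}$ for every admissible $P$.

\begin{proposition}\label{prop:energy}
For each integer $M\ge4$ there is $C_M\ge1$, independent of $T$, such that every smooth solution obeying \eqref{Boots} satisfies
\begin{equation}\label{energy}
\|U(t)\|_{H^M}\le C_M\|U(0)\|_{H^M},\qquad t\in[0,T).
\end{equation}
\end{proposition}
\begin{proof}
For $|\iota|\le M$ put $V=\partial^\iota U$ and $Z=\partial^\iota z$. Differentiating \eqref{sym} gives
\[
\partial_tV+h\cD V=a^{-\frac12}\big(\cA^i\partial_iV+\cB^i\partial_iZ+f\big),\qquad\big(1+\tfrac2{3a}\big)Z=a^{-\frac12}\big((\cB^i)^T\partial_iV+f'\big),
\]
where, by \eqref{C1} and the Moser inequalities,
\[
\|f\|_{L^2}\le C\big(\|U\|_{H^M}+\|z\|_{H^M}\big),\qquad\|f'\|_{L^2}\le C\|U\|_{H^M}.
\]
Pair the first equation with $V$ and the second with $Z$, add, and integrate over $\T$. For the terms with spatial derivatives,
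\[
\int\big(V\cdot\cA^i\partial_iV+V\cdot\cB^i\partial_iZ+\partial_iV\cdot\cB^iZ\big)dx=-\int\big(\tfrac12V\cdot(\partial_i\cA^i)V+V\cdot(\partial_i\cB^i)Z\big)dx,
\]
and $\partial_i\cA^i,\partial_i\cB^i$ are bounded by \eqref{C1}. Summing over $\iota$ and using $h\cD\ge0$, we find
\[
\frac12\frac d{dt}\|U\|_{H^M}^2+\|z\|_{H^M}^2\le Ca^{-\frac12}\|U\|_{H^M}\big(\|U\|_{H^M}+\|z\|_{H^M}\big)\le\|z\|_{H^M}^2+Ca^{-\frac12}\|U\|_{H^M}^2.
\]
As $a^{-1/2}$ is integrable on $[0,+\infty)$, Gr\"onwall's inequality gives \eqref{energy}.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proposition}\label{prop:global}
Smooth data with $\|U(0)\|_{H^4}<\varepsilon/C_4$ have a smooth solution on $[0,+\infty)\times\T$ in the gauge \eqref{gauge}--\eqref{Fermi}. It satisfies \eqref{Boots} and \eqref{energy} with $T=+\infty$.
\end{proposition}
\begin{proof}
Let $[0,T)$ be the maximal interval of existence of the smooth solution given by Lemma \ref{lem:local}. For $M=4$, \eqref{energy} strictly improves \eqref{Boots}, so \eqref{Boots} holds on $[0,T)$ by continuity. Hence \eqref{energy} holds there for every $M$.

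Suppose that $T<+\infty$. After substituting $z_I=e_I\mathsf n$, the first equation in \eqref{sym} expresses $\partial_tU$ in terms of spatial derivatives of $U$. Thus all derivatives of $U$ are bounded, and the solution extends smoothly to $t=T$, with $n\ge\frac12$ and a nondegenerate frame. Apply Lemma \ref{lem:local} on $\Sigma_T$. By the same equation, the old and the new solution agree to infinite order at $t=T$. This contradicts maximality.
\end{proof}

Since $a$ is comparable to $e^{Ht}$ and $\|\gamma\|_{H^N}^2=2\|\omega\|_{H^N}^2$, the case $M=N$ of \eqref{energy} gives \eqref{main1}.

\section{Asymptotic behavior at infinity}\label{sec:asym}

\begin{proposition}\label{prop:asym}
A global solution that satisfies \eqref{main1}, with $\eps$ small, also satisfies \eqref{main2}--\eqref{main4}.
\end{proposition}
\begin{proof}
In this proof $O(\cdot)$ refers to the norm of $H^{N-2}$, which is an algebra and embeds in $C^{N-4}$. By \eqref{main1} we have $\|U\|_{H^N}+\|z\|_{H^{N-1}}\le C\eps$.

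\emph{Proof of \eqref{main2}.} By \eqref{count} and $e_I^i=O(a^{-1})$, the right-hand sides of \eqref{d.k} and \eqref{d.p} are $O(\eps a^{-2})$. In other words, $\partial_t(a^3\hk)$ and $\partial_t(a^3p)$ are $O(\eps a)$. Integrating from $0$ gives $\hk,p=O(\eps a^{-2})$. For the lapse, subtract $6h^2=2\Lambda+\phi^2$ from the Hamiltonian constraint:
\[
4h\hn=-R+|\hk|^2-\tfrac23\hn^2+p^2+2\phi p+|q|^2.
\]
The right-hand side is $O(\eps a^{-2})$ by \eqref{Ric} and \eqref{main1}. Since $h\ge H$, we get $\hn=O(\eps a^{-2})$.

\emph{Proof of \eqref{main3}--\eqref{main4}.} Let $E=\mathrm{Id}+\mathsf e$ be the matrix with entries $E_{Ii}=ae_I^i$. By \eqref{d.e} and the bounds just proved,
\[
\partial_tE=n\hk E-\mu E=O(\eps a^{-2}),\qquad\partial_t\widehat\psi=np+\phi\hn=O(\eps a^{-2}).
\]
So $E$ and $\widehat\psi$ have limits $E^\infty=\mathrm{Id}+O(\eps)$ and $\widehat\psi^\infty=O(\eps)$, from which they differ by $O(\eps a^{-2})$. Orthonormality of the frame means that $(g_{ij})=a^2\Phi(E)$, where $\Phi(E)=(E^TE)^{-1}$. By the Neumann series, $\Phi$ is Lipschitz near $\mathrm{Id}$ in $H^{N-2}$. Define
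\[
g^\infty=a_\infty^2\Phi(E^\infty),\qquad\psi^\infty=\psi_{FLRW}^\infty+\widehat\psi^\infty.
\]
Then \eqref{main4} holds. The bounds \eqref{main3} follow from \eqref{FLRW.asym} and the identities
\begin{align*}
g-e^{2Ht}g^\infty&=a^2\big(\Phi(E)-\Phi(E^\infty)\big)+(a^2-a_\infty^2e^{2Ht})\Phi(E^\infty),\\
\psi-\psi^\infty&=(\widehat\psi-\widehat\psi^\infty)+(\psi_{FLRW}-\psi_{FLRW}^\infty).\qedhere
\end{align*}
\end{proof}

\appendix
\section{Well-posedness in the parabolic gauge}\label{sec:app}

\subsection{Smooth data}

The gauge \eqref{gauge} says that the slices move by mean curvature flow with a forcing term, a flow of the type studied by Ecker--Huisken \cite{EH}. It can therefore be imposed inside a given spacetime, and no constraints need to be propagated. We use two classical facts.
\begin{itemize}
\item Smooth data satisfying the constraints have a smooth development solving \eqref{EE}. This also holds with several scalar fields \cite{CB}.
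\item On a closed manifold, a scalar equation $\partial_tu=b^{ij}(t,y,u,\partial u)\partial_i\partial_ju+c(t,y,u,\partial u)$ with smooth coefficients and smooth initial value has a smooth solution for a short time, provided $b^{ij}$ is initially positive definite \cite[Chapter 15]{T}.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $t_0\ge0$. Consider smooth data on $\Sigma_{t_0}$, with a smooth orthonormal frame, that satisfy the constraints and $1-3h(t_0)-\tr k>0$. They have a smooth solution of \eqref{EE} in the gauge \eqref{gauge}--\eqref{Fermi} on some $[t_0,t_1)\times\T$. Moreover, a solution of \eqref{sym} for which $U$, $z$, $\partial_tU$, $\partial_iU$, $\partial_iz$ are continuous is determined by $U(t_0)$.
\end{lemma}
\begin{proof}
In a smooth development, write ${\bf g}=-d\tau^2+g_\tau$ in Gaussian coordinates $(\tau,y)$ near the initial slice. A family of spacelike graphs $\tau=u(t,y)$ has induced metrics $\bar g=g_u-du\otimes du$. With $W=(1-|du|_{g_u}^2)^{1/2}$, its normal speed and mean curvature are
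\[
n=W^{-1}\partial_tu,\qquad-\tr k=W^{-1}\bar g^{ij}\partial_i\partial_ju+f(y,u,\partial u),
\]
for a smooth function $f$. The lapse condition in \eqref{gauge} is thus the parabolic equation
\[
\partial_tu=\bar g^{ij}\partial_i\partial_ju+W(1-3h+f),
\]
which we solve with $u(t_0)=0$. Since $\partial_tu>0$ at $t_0$, the graphs foliate a future neighborhood of the initial slice. Transporting the spatial coordinates along the normals removes the shift. The frame is then obtained from the linear ODE \eqref{Fermi}.

For uniqueness, let $(V,Z)$ be the difference of two solutions of \eqref{sym}. On compact time intervals it satisfies the first display in the proof of Proposition \ref{prop:energy}, with $f=O(|V|+|Z|)$ and $f'=O(|V|)$ pointwise. The same integration by parts bounds $\frac d{dt}\|V\|_{L^2}^2$ by a multiple of $\|V\|_{L^2}^2$. Hence $V=0$, and then $Z=0$.
\end{proof}

\subsection{Sobolev data}

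Data of finite regularity are treated by approximation. Mollification violates the constraints slightly, and we absorb the error into auxiliary scalar fields. This is allowed because Sections \ref{sec:setup}--\ref{sec:global} and Lemma \ref{lem:local} apply unchanged to an $\mathbb R^m$-valued field $\psi$ with background $(\psi_{FLRW},0,\dots,0)$, if products of two matter terms are read as scalar products.

\begin{proposition}\label{prop:rough}
The $H^N$ data of Theorem \ref{thm:main} have a classical solution on $[0,+\infty)\times\T$ in the gauge \eqref{gauge}--\eqref{Fermi}. It is unique in the class of Lemma \ref{lem:local} and satisfies \eqref{main1}.
\end{proposition}
\begin{proof}
\emph{Step 1: mollification.} We omit the rings on the data. Let $\theta^I$ be the coframe dual to $e_I$, and let $v\in H^N$ collect the functions $k_{IJ},\varphi$ and the coordinate components of $\theta^I,d\theta^I,d\psi$. By the Koszul formula, $U(0)$ is a smooth pointwise function of $v$. The constraints take the form
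\[
\cC(v):=b^i(v)\partial_iv+c(v)=0,
\]
with $b^i,c$ smooth. Here $\cC=(\cC_0,\cC_j)$ is the left side minus the right side of \eqref{Ham}--\eqref{Mom}.

Apply an even mollifier $J_\delta$ to $\theta_i^I,k_{IJ},\varphi,\psi$. Since $J_\delta$ commutes with $d$, this replaces $v$ by $v_\delta=J_\delta v$, which tends to $v$ in $H^N$. We claim that $\cC(v_\delta)\to0$ in $H^N$. For $|\iota|\le N$ write $\partial^\iota\cC(v)=b^i(v)\partial_if+r(v)$, where $f=\partial^\iota v$. Each term of $r$ has at most one factor with more than $N-2$ derivatives, and none with more than $N$. So $r$ is continuous from $H^N$ to $L^2$. Subtracting $J_\delta\partial^\iota\cC(v)=0$ gives
\[
\partial^\iota\cC(v_\delta)=\big(b^i(v_\delta)-b^i(v)\big)\partial_iJ_\delta f+[b^i(v),J_\delta]\partial_if+\big(r(v_\delta)-J_\delta r(v)\big).
\]
The first term is $O(\delta^2)O(\delta^{-1})$ in $L^2$, because $v\in C^2$. The second tends to zero by Friedrichs' lemma \cite{Fs1}, which states that $[b,J_\delta]\partial_if\to0$ in $L^2$ for $b\in C^1$ and $f\in L^2$. The third tends to zero by continuity of $r$. This proves the claim.

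\emph{Step 2: restoring the constraints.} Choose $s=s(\delta)>0$, tending to zero, such that $\|\cC(v_\delta)\|_{H^N}\le s^2$. Let $X:\T\to\mathbb R^6$ be the standard embedding, so that $\partial_iX\cdot\partial_jX=\delta_{ij}$. Adjoin six scalar fields with data
\[
\psi'=sX,\qquad\varphi'=-s^{-1}\cC_j(v_\delta)\partial_jX.
\]
As $\varphi'\cdot\partial_j\psi'=-\cC_j(v_\delta)$, the momentum constraint now holds. The Hamiltonian error is still $O(s^2)$ in $H^N$.

Next replace $k$ by $k-sg$. This preserves the momentum constraint and adds $-4s\tr k+6s^2$ to the Hamiltonian error, which becomes $\rho=s(-4\tr k+O(s))$. Since $\tr k\le-H$ for small $\eps$ and $\delta$, the function $\rho$ is positive, and $\sqrt\rho$ is smooth and $O(\sqrt s)$ in $H^N$. Adjoin one more scalar field, with initial value $0$ and normal derivative $\sqrt\rho$. We now have smooth data with $m=8$ that satisfy both constraints. Moreover $U_\delta(0)\to U(0)$ in $H^N$, where $U(0)$ is extended by zero in the auxiliary components.

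\emph{Step 3: the limit.} Proposition \ref{prop:global} gives global solutions with $\|U_\delta(t)\|_{H^N}\le C_N\|U_\delta(0)\|_{H^N}$. By \eqref{sym}, $\partial_tU_\delta$ is bounded in $H^{N-2}$. By Arzel\`a--Ascoli and interpolation, a subsequence converges in $C([0,T];H^{N-1/4})\subset C([0,T];C^2)$ for every $T$. Then $\partial_tU_\delta$ and $\psi_\delta$ converge locally uniformly as well. The frame components of \eqref{EE} involve only $U$, $\partial_tU$ and two spatial derivatives of $U$. Hence the limit solves \eqref{EE} and \eqref{sym}, in the required gauge. Its auxiliary fields vanish, because their derivatives solve the linear homogeneous symmetric hyperbolic system \eqref{p.eq}--\eqref{q.eq} and their data are zero. Finally, $\|U(t)\|_{H^N}\le C_N\|U(0)\|_{H^N}$ for every $t$ by weak lower semicontinuity, which gives \eqref{main1}.
\end{proof}

\begin{remark}
Causal curves of these solutions have bounded coordinate speed, so every $\Sigma_t$ is a Cauchy hypersurface and the solution lies in the maximal development. It covers the whole future of $\Sigma_0$ there. Indeed, a future timelike curve from $\Sigma_0$ to a point outside it would cross every $\Sigma_t$. Since $n\ge\frac12$, that point would be at infinite Lorentzian distance from the compact set $\Sigma_0$, contrary to global hyperbolicity.
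\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} L. T. Buchman and J. M. Bardeen, \emph{A hyperbolic tetrad formulation of the Einstein equations for numerical relativity}, Phys. Rev. D 67 (2003), 084017.

\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009.

\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969), 329--335.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes}, Comm. Math. Phys. 135 (1991), 595--613.

\bibitem{ERW} F. B. Estabrook, R. S. Robinson and H. D. Wahlquist, \emph{Hyperbolic equations for vacuum gravity using special orthonormal frames}, Class. Quantum Grav. 14 (1997), 1237--1247.

\bibitem{F} G. Fournodavlos, \emph{Future dynamics of FLRW for the massless-scalar field system with positive cosmological constant}, J. Math. Phys. 63 (2022), 032502. Numbering refers to arXiv:2104.03771.

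\bibitem{FMO} G. Fournodavlos, E. Marshall and T. A. Oliynyk, \emph{Future stability of perfect fluids with extreme tilt and linear equation of state $p=c_s^2\rho$ for the Einstein-Euler system with positive cosmological constant: The range $\frac13<c_s^2<\frac37$}, arXiv:2404.06789.

\bibitem{FSc} G. Fournodavlos and V. Schlue, \emph{Stability of the expanding region of Kerr de Sitter spacetimes}, arXiv:2408.02596.

\bibitem{FSm} G. Fournodavlos and J. Smulevici, \emph{The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary}, arXiv:2006.01498.

\bibitem{Fr} H. Friedrich, \emph{On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure}, Comm. Math. Phys. 107 (1986), 587--609.

\bibitem{Fs1} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.

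\bibitem{Fs2} K. O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958), 333--418.

\bibitem{HV} P. Hintz and A. Vasy, \emph{Stability of the expanding region of Kerr--de Sitter spacetimes and smoothness at the conformal boundary}, arXiv:2409.15460.

\bibitem{L} M. Leimbacher, \emph{Stability of de Sitter space and expansion at the conformal boundary}, arXiv:2605.03481.

\bibitem{Ol} T. A. Oliynyk, \emph{Future stability of the FLRW fluid solutions in the presence of a positive cosmological constant}, Comm. Math. Phys. 346 (2016), 293--312.

\bibitem{Rin} H. Ringstr\"om, \emph{Future stability of the Einstein-non-linear scalar field system}, Invent. Math. 173 (2008), 123--208.

\bibitem{RS1} I. Rodnianski and J. Speck, \emph{The nonlinear future stability of the FLRW family of solutions to the irrotational Euler--Einstein system with a positive cosmological constant}, J. Eur. Math. Soc. 15 (2013), 2369--2462.

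\bibitem{RS2} I. Rodnianski and J. Speck, \emph{A regime of linear stability for the Einstein-scalar field system with applications to nonlinear Big Bang formation}, Ann. of Math. 187 (2018), 65--156.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
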